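\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{corol}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{examp}[theo]{Example}
\numberwithin{equation}{section}
\newcommand{\al}{\alpha}\newcommand{\be}{\beta}\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}\newcommand{\lam}{\lambda}\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}\newcommand{\ph}{\varphi}\newcommand{\g}{\mathfrak g}
\newcommand{\PP}{\mathbf P}\newcommand{\EE}{\mathbf E}

\title{Eigenvalue multiplicities of arbitrary semisimple elements\\
in irreducible representations of simple algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the eigenvalue multiplicities of every semisimple element on every
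irreducible module of a simple algebraic group, uniformly in the rank and the
characteristic. The bounds come from an exponential estimate for Brauer
character ratios in the defining characteristic. We also determine the least
codimension of an eigenspace up to an absolute constant factor.
\end{abstract}

\section{Introduction}

How large can an eigenspace of a semisimple element be in an irreducible
representation? Let $G$ be a simple algebraic group of rank $n$ in
characteristic $p\geq0$, let $V$ be a non-trivial irreducible rational
$G$-module, and let $m_s(V)$ be the largest dimension of an eigenspace of
$s\in G$ on $V$. For $s$ in general position this is the largest weight
multiplicity. Seitz \cite{S2} bounded it by $1+\dim V/h$, where $h$ is the
Coxeter number, and for $p=0$ it is $o(\dim V)$ by \cite{GLM}. For arbitrary
$s$, the results of \cite{HLS,GS,Re} exclude eigenspaces of small codimension.
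Zalesski \cite{Z} proved that $m_s(V)\leq n+1$ if $s$ is regular and almost
cyclic on $V$, that is, has at most one multiple eigenvalue. By \cite{TZ}, this
hypothesis forces all non-zero weights of $V$ to have multiplicity $1$.

Here we treat all semisimple elements and all irreducible modules. Our bounds
depend on $V$ through one number. For $G$ classical and a dominant weight
$\lam=\sum\lam_i\ep_i$, define the {\it level} $\ell(\lam)=\sum|\lam_i|$. In
type $A_n$ the integers $\lam_i$ are defined up to a common summand, which we
choose to minimise $\ell(\lam)$. For $G$ exceptional put
$\ell(\sum a_i\om_i)=\sum a_i$. If the highest weight of $V$ is
$\sum p^i\lam^{(i)}$ with all $\lam^{(i)}$ restricted, set
$$\ell(V)=\sum_i\ell(\lam^{(i)}),\qquad
k(V)=\sum_i\min\{\ell(\lam^{(i)}),n\}+\frac{\log\dim V}{\dim G}.$$
For example, the natural, adjoint and spin modules of a classical group of
large rank have levels $1$, $2$ and $n/2$. Throughout, $c$ and $C$ denote
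positive {\it absolute} constants, and $\g$ is the Lie algebra of $G$. If $p=2$
we regard $B_n$ as $C_n$ by means of the special isogeny.

Our main result compares $V$ with a tensor power of the adjoint module.

\begin{theo}\label{main}
Let $s\in G$ be semisimple and let $V$ be a non-trivial irreducible
$G$-module. For every even integer $r$ with $0\leq r\leq c\,k(V)$,
$$\frac{m_s(V)}{\dim V}\leq 2\,
\frac{\dim(\g^{\otimes r})^s}{\dim\g^{\otimes r}}.$$
\end{theo}

The fraction on the right is the return probability of a random walk with
steps $\al(s)$, $\al$ a root. Estimating it gives explicit bounds.

\begin{theo}\label{expl}
Let $s\in G$ be semisimple and non-central, and put $z=\dim C_G(s)/\dim G$.
Let $q$ be the least order of a root of unity $\neq1$ in the group generated by
the eigenvalues of $s$ on $\g$, with $q=\infty$ if there is none. Let $V$ be a
non-trivial irreducible $G$-module which is not a Frobenius twist of the
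natural module of a classical group or of its dual. Then
$$\frac{m_s(V)}{\dim V}\leq Cz\qquad\text{and}\qquad
\frac{m_s(V)}{\dim V}\leq\frac1q+\frac{Cz}{\sqrt{(1-z)\,k(V)}}.$$
\end{theo}

For spin modules this contains the theorem of S\'ark\"ozy and Szemer\'edi
\cite{SS} on subset sums (Example \ref{sharp}).

Both theorems follow from a character estimate. For a homomorphism $t$ from the
weight lattice to the unit circle, put $\chi_V(t)=\sum_\mu t(\mu)\dim V_\mu$
and $\psi(t)=\chi_\g(t)/\dim G$. If $p>0$, the values of the irreducible
$p$-Brauer characters of the corresponding finite groups of Lie type are among
the numbers $\chi_V(t)$. Let $e(G)$ be the largest ratio of squared root
lengths.

\begin{theo}\label{char}
Let $V$ be a non-trivial restricted irreducible $G$-module and let
$\kappa=\min\{\ell(V),n\}$. Then, for all $t$,
$$\frac{|\chi_V(t)|}{\dim V}\leq
\max\Big\{\psi(t^*),\frac{\kappa}{2n}\Big\}^{c\,k(V)}.$$
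Here $t^*=t$ if $p\neq e(G)$. If $p=e(G)$ then $t^*$ is $t$ or $t^p$, the
choice depending only on $V$.
\end{theo}

The shape of this bound is that of Roichman's inequality \cite{Ro} for
symmetric groups. Exponential bounds are known for ordinary characters of
finite groups of Lie type \cite{LT}, and for characters of very large degree of
compact unitary groups \cite{AGL}. We know of no earlier bound of this kind in
the defining characteristic. Our proof uses no character formula. We record two
further consequences, the first of which strengthens Seitz's bound for large
$\kappa$.

\begin{corol}\label{wt}
For $V$ and $\kappa$ as in Theorem {\rm\ref{char}}, every weight of $V$ has
multiplicity at most $(\kappa/2n)^{c\kappa}\dim V$.
\end{corol}

\begin{corol}\label{equi}
Let $s$ be semisimple of prime order $q$ modulo $Z(G)$, and let $V$ be a
non-trivial irreducible $G$-module. Each $q$-th root of the scalar $s^q$ has
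multiplicity $(1/q+\eta)\dim V$ as an eigenvalue of $s$ on $V$, where
$|\eta|\leq\exp(-c(1-z)k(V)/q^2)$ and $z$ is as in Theorem {\rm\ref{expl}}.
\end{corol}

Thus, for fixed $q$ and for $z$ bounded away from $1$, the eigenvalues become
equidistributed whenever $\log\dim V/\log\dim G\to\infty$; see Lemma
\ref{size}.

Elements with a large eigenspace are used to recognise linear groups, see
\cite{HLS,GPPS,GS,Z}. Let $\nu(V)$ be the least codimension of an eigenspace of
a non-central element of $G$, semisimple or not. For classical groups,
$\nu(V)\geq\dim V/(16n+8)$ by \cite{HLS}, and Retegan \cite{Re} computed
$\nu(V)$ in large rank for restricted modules of dimension up to about $n^3$.
We find its order of magnitude in all cases.

\begin{theo}\label{nu}
For every non-trivial irreducible $G$-module $V$,
$$c\min\{1,\ell(V)/n\}\leq\frac{\nu(V)}{\dim V}\leq C\min\{1,\ell(V)/n\}.$$
\end{theo}

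The dependence on $k(V)$ in Theorems \ref{main}--\ref{char} is best possible
up to the constants (Example \ref{sharp}). We do not claim sharpness for
individual restricted modules of level much larger than $n$, such as the
Steinberg module.

\section{Notation}

The group $G$ is simply connected and defined over an algebraically closed
field $F$. We fix a maximal torus $T$ and assume that semisimple elements lie
in $T$. We write $\Omega$, $R$, $\Phi$ and $W$ for the weight lattice, the root
lattice, the root system and the Weyl group. The simple roots $\al_i$, the
fundamental weights $\om_i$ and the orthonormal vectors $\ep_i$ are as in
Bourbaki. The $x_\al$ are the root vectors of a Chevalley basis of $\g$. Note
that $\dim G\leq4n^2$.

The irreducible module of highest weight $\lam$ is $L(\lam)$. It is
{\it restricted} if $p=0$, or if $\lam=\sum a_i\om_i$ with all $a_i<p$. By
Steinberg's theorem, every irreducible module is a tensor product of Frobenius
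twists of restricted ones, and $k(V)$ is additive over these factors.
Congruences are taken modulo $p$, and are equalities if $p=0$.

A {\it random weight} of a module $V$ takes the value $\mu$ with probability
$\dim V_\mu/\dim V$. Its distribution is $W$-invariant. We write $\PP$ and
$\EE$ for probability and expectation, and put
$$\ph_V(t)=\frac{|\chi_V(t)|}{\dim V},\qquad
\delta(t)=1-\psi(t)=\frac1{2\dim G}\sum_{\al\in\Phi}|1-t(\al)|^2.$$

For $G$ classical, let $N=n+1$ in type $A_n$ and $N=n$ otherwise. Put
$\xi_i=t(\ep_i)$ in type $A_n$ and $\xi_i=\operatorname{Re}t(\ep_i)$ otherwise,
and let $\tau(t)$ be the mean of $\xi_1,\dots,\xi_N$. Summing over the roots
gives
\begin{equation}\label{tau}
\big|\psi(t)-|\tau(t)|^2\big|\leq C/n.
\end{equation}
The constants $c$ and $C$ may change from one occurrence to the next.

\section{Preliminaries}

The first lemma is due to Curtis; see \cite[II.3.10, II.3.15]{J}.

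\begin{lemma}\label{curtis}
A restricted irreducible $G$-module is irreducible for $\g$. For any choice of
positive roots, a non-zero weight vector killed by all $x_\al$ with $\al>0$ is
a highest weight vector. If it is also killed by $x_{-\al}$ with $\al$ simple,
then its weight is orthogonal to $\al$.
\end{lemma}

\begin{lemma}\label{size}
Let $V$ be non-trivial and irreducible. Then
$\min\{\ell(V),n\}\leq k(V)\leq C\ell(V)$ and
$k(V)\geq c(\log\dim V/\log\dim G)^{1/3}$.
\end{lemma}

\begin{proof}
If $\lam=\sum a_i\om_i$, then $L(\lam)$ is a composition factor of
$\bigotimes L(\om_i)^{\otimes a_i}$ and $\sum a_i\ell(\om_i)\leq2\ell(\lam)$.
Also $\dim L(\om_i)\leq(\dim G)^{C\ell(\om_i)}$. So the number
$y=\log\dim V/\log\dim G$ is at most $C\ell(V)$, and the first claim follows.
If all $\ell(\lam^{(i)})\leq n$ then $k(V)\geq\ell(V)\geq\max\{1,cy\}$.
Otherwise $k(V)\geq n+y/4n^2$. In both cases $k(V)\geq cy^{1/3}$.
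\end{proof}

\begin{lemma}\label{sl2}
Let $\be_1,\dots,\be_r$ be mutually orthogonal simple roots, and let $X$ be an
irreducible module for the corresponding Levi subgroup. The set
$J(X)=\{i:\langle\mu,\be_i^\vee\rangle\not\equiv0\}$ is the same for all
weights $\mu$ of $X$, and
$$\ph_X(t)\leq\prod_{i\in J(X)}\big(1-|1-t(\be_i)|^2/12\big).$$
In particular, for any $G$-module $V$ with random weight $\mu$, and any root
$\al$,
\begin{equation}\label{one}
\ph_V(t)\leq1-\PP\big(\langle\mu,\al^\vee\rangle\not\equiv0\big)\,
|1-t(\al)|^2/12.
\end{equation}
\end{lemma}

\begin{proof}
We read $J(X)$ as the set of $i$ for which {\it some} weight $\mu$ of $X$
satisfies $\langle\mu,\be_i^\vee\rangle\not\equiv0$; this is the form used
below, and it depends only on $X$. As a module for $SL_2(F)^r$, $X$ is an outer
tensor product of irreducible modules. If $i\in J(X)$, the $i$-th factor is not
a Frobenius twist, so the first $p$-adic digit $a$ of its highest weight is
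non-zero. Its character therefore has the factor $1+y+\dots+y^a$, where
$y=t(-\be_i)$. At least two thirds of these terms can be grouped in consecutive
pairs, and $|1+y|/2\leq1-|1-y|^2/8$. This proves the first inequality. For
(\ref{one}), choose a base containing $\al$, take $r=1$, and sum over the
composition factors of $V$.
\end{proof}

Inequalities of the following kind are known; see for instance \cite{Ta}.

\begin{lemma}\label{sym}
Let $y_1,\dots,y_M$ be complex numbers of modulus at most $1$, with mean $y$.
Let $1\leq r\leq M$ and $b\geq\max\{|y|,\sqrt{r/M}\}$. Then the average of
$\prod_{i\in S}y_i$ over all $r$-subsets $S$ has modulus at most $(5b)^r$.
\end{lemma}

\begin{proof}
On the circle $|u|=r/(Mb)$ we have
$\prod|1+uy_i|\leq\exp(Mb|u|+M|u|^2/2)\leq e^{3r/2}$. By Cauchy's estimate, the
coefficient of $u^r$ has modulus at most $e^{3r/2}(Mb/r)^r$. Now divide by
$\binom Mr\geq(M/r)^r$.
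\end{proof}

The next lemma is a weak form of Green's restriction theorem \cite{Gr}, which
Caviglia \cite{Ca} extended to irreducible families of linear forms. The proof
follows Green's.

\begin{lemma}\label{green}
Let $O$ be an irreducible variety spanning a finite-dimensional space $E$. Let
$M$ be a finite-dimensional graded module over the symmetric algebra of $E$,
generated by $M_0$. Suppose that the image of $E$ in $\operatorname{End}M$ has
dimension at most $d$, where $d\geq1$. Then for general $y\in O$ and all $j$,
$$(d-1+j)\dim(M/yM)_j\leq(d-1)\dim M_j.$$
\end{lemma}

\begin{proof}
This is clear if $j=0$, if $d=1$, or if $E$ acts as zero. Otherwise use
induction on $d+j$. Put $a=\dim M_j$ and $b=\dim(M/yM)_j$ with $y$ general. For
general $y'\in O$, consider the exact sequence
$yM/y'yM\to M/y'M\to M/(yM+y'M)\to0$. The induction hypothesis applies to $yM$
with $(d,j-1)$, and to $M/yM$ with $(d-1,j)$. Hence
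$(d-2+j)b\leq(d-1)(a-b)+(d-2)b$, as required.
\end{proof}

\section{Eigenvalue multiplicities: proofs of Theorems
\ref{main}--\ref{char}}

\subsection{Classical groups: the support of a random weight}\label{supp}

Let $G$ be classical and $I=\{1,\dots,N\}$. For $A\subseteq I$, let $\Phi_A$ be
the set of roots of the form $\pm\ep_i\pm\ep_j$ with distinct $i,j\in A$. Write
$\Phi_{ij}$ for $\Phi_{\{i,j\}}$. In type $B_n$ we also use an index $0$, and
put $\Phi_{i0}=\{\pm\ep_i\}$. We say that a root $\al$ {\it kills} a vector if
$x_\al$ does. We shall often use the following fact.

\medskip
$(*)$ Let $y,u,b$ be distinct indices with $y,u\in I$. Every $\be\in\Phi_{yb}$
is a sum $\be'+\ga$ with $\be'\in\Phi_{yu}$ and $\ga\in\Phi_{ub}$. Moreover
$[x_{\be'},x_\ga]=\pm x_\be$, because $\be'-\ga$ is not a root.

\medskip
Given a weight $\mu$, call $i,j\in I$ {\it equivalent} if $(\mu,\be)\equiv0$
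for all $\be\in\Phi_{ij}$. By $(*)$ this is an equivalence relation. The
{\it support} $\si(\mu)$ is $N$ minus the size of a largest class. If $\mu$ has
integer coordinates, then at least $\si(\mu)$ of them are non-zero. The next
theorem is the main step of the paper.

\begin{theo}\label{core}
Let $V=L(\lam)$ be restricted, with $\lam_n=0$ if $(G,p)=(C_n,2)$. Let
$0\leq j<m\leq\min\{\ell(\lam),N/10\}$ be integers. Then a random weight $\mu$
of $V$ satisfies
$$\PP(\si(\mu)=j)\leq C^m(m/N)^{(m-j)/2}.$$
\end{theo}

If $(G,p)=(C_n,2)$, then $V$ stays irreducible on the subgroup of type $D_n$
generated by the short root subgroups \cite[(4.1)]{S1}. Its highest weight is
restricted for this subgroup and has the same level. So in the proof we may
assume that $p\neq2$ in types $B_n$ and $C_n$.

For $B\subset I$ with $|B|<N/2$, let $V(B)$ be the sum of the spaces $V_\mu$
for which $I\setminus B$ is an equivalence class. Let $V^\circ(B)$ be its
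subspace killed by $\Phi_{I\setminus B}$. By $W$-symmetry, the numbers
$$a_j=\dim V(B)/\dim V,\qquad a_j^\circ=\dim V^\circ(B)/\dim V$$
depend only on $j=|B|$. Clearly $\PP(\si(\mu)=j)=\binom Nja_j$.

\begin{lemma}\label{extract}
If $j<m$ then $a_j^\circ\leq(96m/N)^m$.
\end{lemma}

\begin{proof}
Fix $B$ of size $j$ and let $A=I\setminus B$. Let $B'=B\cup\{0\}$ in type $B_n$
and $B'=B$ otherwise. Order $B'$ so that $0$, if present, comes last. Fix three
disjoint ordered $m$-subsets of $A$. Call a product
$x_{\ga_m}\cdots x_{\ga_1}$ {\it admissible} if $\ga_i\in\Phi_{u_ib_i}$, where
$S=(u_1,\dots,u_m)$ is one of the three subsets and $b_1\leq\dots\leq b_m$ lie
in $B'$. As $|B'|\leq m$, there are at most $3\cdot16^m$ admissible products.

For an $m$-subset $S$ of $A$, let $U(S)$ be the sum of the weight spaces for
which $A\setminus S$ is a class of the equivalence relation restricted to $A$.
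Since $m<|A|/2$, the sum of the spaces $U(S)$ is direct. They have equal
dimension, so $\dim U(S)\leq\dim V/\binom{N-j}m\leq(2m/N)^m\dim V$. An
admissible product maps $V^\circ(B)$ into the corresponding $U(S)$. Indeed, it
changes each coordinate in $S$ by $\pm1$ and fixes the other coordinates in
$A$. Hence it suffices to show that the admissible products have no common
kernel on $V^\circ(B)$.

This kernel is $T$-stable. Suppose that it contains a vector $v_0\neq0$ of
weight $\mu$. Since two indices meet at most two of our three subsets, we can
choose $S=(u_1,\dots,u_m)$ among them so that
\begin{equation}\label{wit}
\mu\perp\Phi_{A\setminus S}\quad\text{implies}\quad\mu\perp\Phi_A.
\end{equation}

{\it Step $1$.} We modify a quadruple $(v,Z,J,\zeta)$. Here $v\neq0$ is a
weight vector, $J=\{u_1,\dots,u_i\}$, the set $Z$ is the union of
$A\setminus J$ and an initial segment of $B'$, and
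$\zeta=\sum_{y\in J}\zeta_y\ep_y$ with $\zeta_y=\pm1$. We maintain the
following property:

\medskip
$(**)$ $v$ is killed by every $\be\in\Phi_{yy'}$ with $y\in Z\cup J$,
$y'\in Z$ and $(\be,\zeta)\geq0$.

\medskip\noindent
Start with $(v_0,A,\emptyset,0)$. While $i<m$ and $B'\not\subseteq Z$, let
$u=u_{i+1}$, let $b$ be the first element of $B'\setminus Z$, and proceed as
follows.

If all of $\Phi_{ub}$ kills $v$, add $b$ to $Z$. Property $(**)$ persists by
$(*)$, as $(\be',\zeta)=(\be,\zeta)$.

Otherwise choose $\ga\in\Phi_{ub}$ with $x_\ga v\neq0$. Replace $v$ by
$x_\ga v$, move $u$ from $Z$ to $J$, and let $\zeta_u$ be the coefficient of
$\ep_u$ in $\ga$. Consider a root $\be$ occurring in $(**)$ for the new
quadruple. It killed the old $v$. It does not involve $\ep_b$, and if it
involves $\ep_u$ then it does so with the same sign as $\ga$. So $\be+\ga$ is
neither a root nor zero, and $x_\be$ commutes with $x_\ga$. Thus $(**)$
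persists.

We never reach $i=m$, since every admissible product kills $v_0$. So the
procedure ends with $|J|<m$ and $B'\subseteq Z$.

\medskip
{\it Step $2$.} Let $\Psi_Z$ be the set of all roots supported on $Z\cap I$,
and let $\Psi=\Psi_Z\cup\{\al\in\Phi:(\al,\zeta)>0\}$. Then $\Psi$ kills $v$.
Indeed, the only roots of $\Psi$ not covered by $(**)$ are
$\zeta_y\ep_y+\zeta_{y'}\ep_{y'}$ with $y,y'\in J$, and the long roots in type
$C_n$. The former kill $v$ by $(*)$. The latter kill $v$ because $p\neq2$ and
$[x_{\pm\ep_y+\ep_a},x_{\pm\ep_y-\ep_a}]=\pm2x_{\pm2\ep_y}$, where we take
$a\in A\setminus S$, $a\neq y$.

The roots orthogonal to $\zeta$ form an orthogonal union $\Psi_Z\cup\Psi_J$,
with $\Psi_J\subseteq\Phi_J$. The space of vectors killed by $\Psi$ is stable
under $x_\be$ for all $\be\in\Psi_J$. Choose a positive system containing all
$\al$ with $(\al,\zeta)>0$. Apply root vectors for positive roots of $\Psi_J$
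to $v$ as long as the result is non-zero. By Lemma \ref{curtis} we arrive at a
highest weight vector, of weight $\lam'\in W\lam$. It is killed by $\Psi_Z$,
which is spanned by simple roots. Hence $\lam'\perp\Psi_Z$, by the same lemma.

Now $\lam'$ and $\mu$ have the same coordinates on $A\setminus S$, so
$\mu\perp\Phi_A$ by (\ref{wit}). Therefore $\mu$ vanishes on $A$ and $\lam'$
vanishes on $Z\cap I$. (In type $A_n$ we first subtract a constant from all
coordinates.) In particular $(\mu,\zeta)=0$, and so $(\lam',\zeta)=|J|$. Since
$\lam'$ is dominant for our positive system, $\zeta_y\lam'_y\geq0$ for
$y\in J$. Thus
$$\ell(\lam)\leq\sum|\lam'_y|=(\lam',\zeta)=|J|<m,$$
a contradiction.
\end{proof}

The counting in the next proof resembles the entropy compression argument of
Moser and Tardos \cite{MT}.

\begin{lemma}\label{clear}
Let $j<m$ and $g=\lceil(m-j)/2\rceil$. Then
$$a_j\leq\sum_{0\leq f<g}4^f\binom Nfa^\circ_{j+2f}+4^g\binom Nga_{j+2g}.$$
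\end{lemma}

\begin{proof}
We construct a tree of triples $(U,B,Z)$, where $Z\subseteq I\setminus B$ and
$U$ is a subspace of $V(B)$ killed by $\Phi_Z$. The initial triple is
$(V(B_0),B_0,\emptyset)$ with $|B_0|=j$. Along each branch we examine the
indices $b\in I\setminus B_0$ in increasing order.

If $Z=\emptyset$, the only successor is $(U,B,\{b\})$. Otherwise let
$u=\max Z$, and let $U'$ be the subspace of $U$ killed by $\Phi_{ub}$. The
successors are $(U',B,Z\cup\{b\})$ and the triples
$$(x_\ga U,\;B\cup\{u,b\},\;Z\setminus\{u\}),\qquad\ga\in\Phi_{ub}.$$
We call the latter {\it failures}. The first triple has the required properties
by $(*)$. The failures have them because $x_\ga$ commutes with the root vectors
for $\Phi_{Z\setminus\{u\}}$, and adding $\ga$ removes exactly $u$ and $b$ from
the large equivalence class. Note that $\dim U\leq\dim U'+\sum_\ga\dim x_\ga U$.

A branch ends at its $g$-th failure, or when all indices have been examined.
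Thus $|B|\leq m+1<N/2$ throughout. If a branch ends with $f<g$ failures, then
$Z=I\setminus B$, so $U\subseteq V^\circ(B)$ and $|B|=j+2f$. A branch is
determined by the indices $b$ and the roots $\ga$ at its failures. So at most
$4^f\binom Nf$ branches have $f$ failures. Finally, $\dim V(B_0)$ is at most
the sum of the dimensions at the ends of the branches.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{core}}]
Let $x=m/N$. For every $i$ we have $\binom Ni\leq x^{-i}m^i/i!\leq e^mx^{-i}$.
As $j+2g\leq m+1$, we also have
$a_{j+2g}\leq\binom N{j+2g}^{-1}\leq4^mx^{j+2g}$. By the two lemmas,
$$\binom Nja_j\leq C^m\Big(\sum_{f<g}x^{m-j-f}+x^g\Big).$$
There are at most $m+1$ terms, and every exponent is at least $(m-j)/2$.
\end{proof}

Summing over $j$, we obtain an absolute constant $0<\ep\leq e^{-20}$ such that
\begin{equation}\label{tail}
\PP(\si(\mu)\leq3m/4)\leq(m/N)^{m/10}\qquad\text{for }
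1\leq m\leq\min\{\ell(\lam),\ep N\}.
\end{equation}
Call $G$ {\it large} if $n\geq1/\ep$; such a group is classical. If $G$ is
large and $\lam\neq0$, we may take
\begin{equation}\label{mm}
m=\lfloor\min\{\ell(\lam),\ep N\}\rfloor\geq\ep\kappa/2,
\qquad\text{where }\kappa=\min\{\ell(\lam),n\}.
\end{equation}
For $V$ as in Theorem \ref{core}, this gives
\begin{equation}\label{lap}
\EE\,e^{-\si(\mu)}\leq e^{-3m/4}+e^{-2m}\leq e^{-m/4}\leq e^{-c\kappa}.
\end{equation}

\subsection{From supports to characters}

Keep the notation of \S\ref{supp} and assume that $N\geq4$. Put
$r=\lfloor N/2\rfloor$ and $\be_i=\ep_{2i-1}-\ep_{2i}$ for $i\leq r$. The
following lemma is proved by a standard size-bias coupling.

\begin{lemma}\label{match}
Let $g:\Phi_I\to[0,1]$ have mean $\bar g$, and let $J\subseteq\{1,\dots,r\}$.
Let $w\in W$ be uniformly random, and put $Y(w)=\sum_{i\in J}g(w\be_i)$. Then
$\EE\,e^{-Y}\leq e^{-|J|\bar g/5}$.
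\end{lemma}

\begin{proof}
For $\ga,\be\in\Phi_I$, fix $y_{\ga,\be}\in W$ which maps $\ga$ to $\be$ and
affects at most four coordinates. Given $i$ and $\be$, the element
$w'=y_{w\be_i,\be}\,w$ is uniformly distributed subject to $w'\be_i=\be$. The
roots $w\be_j$ have disjoint supports, so $Y(w')\leq Y(w)+4$. Put
$f(u)=\EE\,e^{-uY}$. For $u\geq0$ it follows that
$$-f'(u)=\sum_{i\in J}\sum_{\be\in\Phi_I}\frac{g(\be)}{|\Phi_I|}\,
\EE\big(e^{-uY}\mid w\be_i=\be\big)\geq|J|\,\bar g\,e^{-4u}f(u).$$
Divide by $f(u)$ and integrate over $[0,1]$.
\end{proof}

\begin{propo}\label{fourier}
Let $\delta_0(t)$ be the mean of $|1-t(\be)|^2$ over $\be\in\Phi_I$. For every
$G$-module $V$ with random weight $\mu$,
$$\ph_V(t)\leq\EE\exp\big(-\delta_0(t)\,\si(\mu)/1200\big).$$
\end{propo}

\begin{proof}
Let $X$ run over the composition factors of $V$ for the Levi subgroup with
simple roots $\be_1,\dots,\be_r$. We have $\ph_V(t)=\ph_V(t\circ w)$ for all
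$w\in W$. Apply Lemma \ref{sl2} to $t\circ w$, and average over $w$ by Lemma
\ref{match}. With $u=\delta_0(t)/60\leq1$, this gives
$$\ph_V(t)\leq\sum_X\frac{\dim X}{\dim V}e^{-u|J(X)|}
\leq\EE\exp\big(-u\,|\{i:(\mu,\be_i)\not\equiv0\}|\big).$$
The last expression does not change if each $\be_i$ is replaced by $w\be_i$. By
Lemma \ref{match} again, it is at most $\EE\,e^{-ur\pi(\mu)/5}$. Here
$\pi(\mu)$ is the proportion of $\be\in\Phi_I$ with $(\mu,\be)\not\equiv0$.
Every index is inequivalent to at least $\si(\mu)$ others, so
$\pi(\mu)\geq\si(\mu)/(2N-2)$. Hence $r\pi(\mu)\geq\si(\mu)/4$.
\end{proof}

\subsection{A uniform bound for restricted modules}

In this subsection $G$ is of any type, $V=L(\lam)$ is non-trivial and
restricted, and $\kappa=\min\{\ell(\lam),n\}$.

\begin{lemma}\label{exp1}
We have $\ph_V(t)\leq\exp(-c\kappa\,\delta(t^*))$, with $t^*$ as in Theorem
{\rm\ref{char}}. If $G$ is large and $V$ is as in Theorem {\rm\ref{core}}, then
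$t^*=t$.
\end{lemma}

\begin{proof}
(i) Let $G$ be large and $V$ as in Theorem \ref{core}. Proposition
\ref{fourier}, Jensen's inequality and (\ref{lap}) give
$\ph_V(t)\leq\exp(-c\kappa\delta_0(t))$. In types $A_n$, $C_n$ and $D_n$ we have
$\delta\leq C\delta_0$; in type $C_n$ use
$2\ep_i=(\ep_i+\ep_j)+(\ep_i-\ep_j)$. So these types are done.

In type $B_n$ we have $\delta\leq\delta_0+y/n$, where
$y=\max_i|1-t(\ep_i)|^2$. As $p\neq2$, all indices $i$ with $2\mu_i\equiv0$ are
equivalent. Hence $\PP(2\mu_i\not\equiv0)\geq\EE\,\si(\mu)/n\geq c\kappa/n$, by
(\ref{lap}) and Jensen's inequality. Now (\ref{one}) gives
$\ph_V(t)\leq\exp(-c\kappa y/n)$. Take the geometric mean of the two bounds.

(ii) Let $G=C_n$ be large, $p=2$ and $\lam_n=1$. Then
$V=L(\lam-\om_n)\otimes L(\om_n)$ by \cite[Theorem 11.1]{St}. The weights of
$L(\om_n)$ are $\pm\ep_1\pm\dots\pm\ep_n$, each of multiplicity $1$. So
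$$\ph_V(t)\leq\prod_i\frac{|1+t(2\ep_i)|}2
\leq\exp\Big(-\sum_i|1-t(2\ep_i)|^2/8\Big)\leq\exp(-cn\,\delta(t^2)).$$

(iii) Suppose that $G$ is not large, so that $n$ is bounded. We claim that
$\PP(\mu\notin p\Omega)\geq c$. Note that $\lam\notin p\Omega$. For $p=2,3$
there are only finitely many characters to consider, and the claim follows.
Otherwise $\al_i\notin p\Omega$ for all $i$. By Lemma \ref{curtis}, the map
$v\mapsto(x_{\al_1}v,\dots,x_{\al_n}v)$ embeds $\sum_{\mu\in p\Omega}V_\mu$ in
$n$ copies of $\sum_{\mu\notin p\Omega}V_\mu$. This proves the claim.

Hence $\PP(\langle\mu,\al^\vee\rangle\not\equiv0)\geq c$ for some root $\al$.
The coroots of the short roots generate a lattice which contains $e(G)$ times
every coroot. So $\al$ can be chosen short if $p\neq e(G)$. By (\ref{one}),
$\ph_V(t)\leq1-c\max_{\be\in W\al}|1-t(\be)|^2$. If $\al$ is short, then $W\al$
generates $R$ and the maximum is at least $c\delta(t)$. Otherwise $p=e(G)$, the
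group generated by $W\al$ contains $pR$, and the maximum is at least
$c\delta(t^p)$.
\end{proof}

\begin{lemma}\label{exp2}
Let $x=\log\dim V/\dim G$. If $x$ exceeds a suitable absolute constant, then
$p\notin\{2,3\}$ and $\ph_V(t)\leq\exp(-cx\,\delta(t))$.
\end{lemma}

\begin{proof}
Put $d=\dim G$. If $p>0$, then $V$ is a quotient of the restricted enveloping
algebra of $\g$, so $x\leq\log p$. Thus $p\notin\{2,3\}$, and for every root
$\al$ the $G$-orbit $O$ of $x_\al$ spans $\g$.

Filter $V$ by the spaces $U_j(\g)v$, where $v\neq0$ and $U_j(\g)$ is the
standard filtration of the enveloping algebra. The associated graded module $M$
is cyclic over the symmetric algebra of $\g$. For all $y\in O$ we have
$\dim V/x_\al V=\dim V/yV\leq\dim M/yM$. Apply Lemma \ref{green} in the degrees
greater than $j=\lceil de^{x/2}\rceil$. We get
$$\frac{\dim V/x_\al V}{\dim V}\leq\binom{d+j}de^{-xd}+\frac d{d+j}
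\leq(9e^{-x/2})^d+e^{-x/2}\leq10e^{-x/2}.$$
The operator $x_\al$ has a Jordan basis of weight vectors. So the weights of
$V$, counted with multiplicity, split into at most $10e^{-x/2}\dim V$
progressions with difference $\al$. Let $L\leq e^{x/4}$, and cut these into
pieces of length $L$. The proportion of weights left over is at most
$\eta=10e^{-x/4}$. Hence
$$\ph_V(t)\leq\eta+(1-\eta)f_L,\qquad
f_L=|1+t(\al)+\dots+t(\al)^{L-1}|/L.$$

Choose $\al$ to maximise $u=|1-t(\al)|$, so that $\delta(t)\leq u^2\leq4$. If
$u\geq1/x$, take $L=\lfloor e^{x/4}\rfloor$. Then $f_L\leq2x/L$, and
$\ph_V(t)\leq e^{-x/5}$ for large $x$. If $u<1/x$, take
$L=\lceil\sqrt x\,\rceil$ and write $t(\al)=e^{i\vartheta}$ with
$u\leq|\vartheta|\leq2u$. Then
$f_L^2=L^{-2}\sum_{a,b=1}^L\cos((a-b)\vartheta)\leq1-cxu^2$, and so
$\ph_V(t)\leq1-cxu^2$.
\end{proof}

We have $k(V)=\kappa+x$ and $\kappa\geq1$. So the two lemmas together give
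\begin{equation}\label{expo}
\ph_V(t)\leq\exp\big(-c\,k(V)\,\delta(t^*)\big).
\end{equation}

\begin{proof}[Proof of Theorem {\rm\ref{char}}]
Put $M=\max\{\psi(t^*),\kappa/2n\}$ and let $\eta$ be a small absolute
constant. If $M\geq\eta$, then $\delta(t^*)\geq1-M\geq\eta\log(1/M)$, and the
theorem follows from (\ref{expo}).

Let $M<\eta$. Then $G$ is large, and $\ell=\ell(\lam)$ satisfies
$\ell=\kappa\leq2Mn<\ep N$. Hence $\lam$ has integer coordinates, $V$ is as in
Theorem \ref{core}, and $t^*=t$. By Lemma \ref{size}, it is enough to prove
that $\ph_V(t)\leq M^{\ell/20}$.

Every weight $\mu$ of $V$ lies in the convex hull of $W\lam$, so
$\sum|\mu_i|\leq\ell$. Suppose that $\si(\mu)>3\ell/4$. Then more than
$3\ell/4$ coordinates of $\mu$ are non-zero, so more than $\ell/2$ of them equal
$\pm1$. Mark $r=\lceil\ell/4\rceil$ of these which have the same sign. A random
$w\in W$ moves the non-zero coordinates to random positions. Outside type $A_n$
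it also gives them independent random signs; in type $D_n$ this holds because
$\mu$ has a zero coordinate.

Condition on the positions and signs of the unmarked non-zero coordinates. The
marked ones then occupy a random $r$-subset of a set of at least $N-\ell$
indices. The mean of the $\xi_i$ over this set has modulus at most
$|\tau(t)|+2\ell/N$. By (\ref{tau}) this is at most $C\sqrt M$, as
$M\geq1/2n$. So Lemma \ref{sym} gives
$|\EE_w\,t(w\mu)|\leq(C\sqrt M)^r\leq M^{\ell/16}$ for small $\eta$.

For the remaining weights use (\ref{tail}) with $m=\ell$. Altogether
$$\ph_V(t)\leq M^{\ell/16}+(2M)^{\ell/10}\leq M^{\ell/20},$$
provided that $\eta$ is small enough.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{wt}}]
We follow the three cases in the proof of Lemma \ref{exp1}. In case (i), take
$m$ as in (\ref{mm}) and put $j=\lceil3m/4\rceil$. If $\si(\mu)\leq3m/4$, then
$\dim V_\mu\leq(m/N)^{m/10}\dim V$ by (\ref{tail}). Suppose that
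$\si(\mu)\geq j$. In type $A_n$, no value occurs more than $N-j$ times among
the coordinates of $\mu$. In the other types, at least $j$ coordinates are
non-zero. As $j\leq\ep N$, either property gives
$|W\mu|\geq\binom Nj\geq(N/m)^j$, so the same bound on $\dim V_\mu$ holds. It
remains to note that $m\geq\ep\kappa/2$ and $(m/N)^2\leq\kappa/2n$.

In case (ii), $\dim V_\mu\leq2^{-n}\dim V$. In case (iii),
$\dim V_0\leq(1-c)\dim V$, and $\dim V_\mu\leq\dim V/2$ for $\mu\neq0$. This
suffices, since $n$ is bounded.
\end{proof}

\subsection{Arbitrary irreducible modules}

Let $s\in T$, let $V=L(\lam)$ with $\lam\neq0$, and put $k=k(V)$ and
$\rho=m_s(V)/\dim V$. Let $A\leq F^\times$ be generated by the values $\al(s)$,
$\al\in\Phi$. The eigenvalues of $s$ on $V$ lie in $\lam(s)A$. Write
$A=A_0\times A_1$ with $A_0$ finite and $A_1$ free abelian. Let
$\bar A=A/A_1^Q$, where $Q\neq p$ is a large prime. Any given finite subset of
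$A$ embeds in $\bar A$ for large $Q$. So the multiplicities on $V$ and on the
other modules used below can be computed in $\bar A$.

Let $\Gamma$ be the character group of $\bar A$. Its order is not divisible by
$p$, so for $p>0$ the map $t\mapsto t^p$ permutes $\Gamma$. Each $t\in\Gamma$
defines a character of $R$. We extend it to $\Omega$; the numbers $\ph_V(t)$
and $\psi(t)$ do not depend on the extension. From now on $\EE$ denotes the
average over $\Gamma$. By orthogonality of characters,
$$\rho\leq\EE\,\ph_V,\qquad
P_r:=\frac{\dim(\g^{\otimes r})^s}{\dim\g^{\otimes r}}=\EE\,\psi^r,\qquad
z=\EE\,\psi.$$

Let $V_i=L(\lam^{(i)})$ be the non-trivial restricted factors of $V$. Then
$\ph_V(t)=\prod\ph_{V_i}(t^{p^i})$ and $k=\sum k(V_i)$. Bound each factor by
Theorem \ref{char} or by (\ref{expo}), and apply H\"older's inequality with the
exponents $k/k(V_i)$. Put $\psi_+=\max\{\psi,0\}$ and $\theta=\min\{k,n\}/2n$.
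We obtain, for an absolute constant $c_1>0$,
\begin{equation}\label{hold}
\rho\leq\EE\,\psi_+^{c_1k}+\theta^{c_1k}\qquad\text{and}\qquad
\rho\leq\EE\,e^{-c_1k\delta}.
\end{equation}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
Let $c\leq\min\{c_1,1\}$, and let $r\leq ck$ be even. Then
$\EE\,\psi_+^{c_1k}\leq P_r$. It remains to prove that
$\theta^{c_1k}\leq P_r$ if $c$ is small.

The number $P_r$ is at least the proportion of the zero weight in
$\g^{\otimes r}$. By the Cauchy--Schwarz inequality, this proportion is at
least $1/K$, where $K$ is the number of distinct weights of
$\g^{\otimes r/2}$. Each of these weights has the form $\sum a_i\om_i$ with
$\sum|a_i|\leq C_0r$, where $C_0$ is an absolute constant. With
$y=c\theta\leq1/2$, it follows that
$$K\leq y^{-C_0r}\Big(\frac{1+y}{1-y}\Big)^n\leq y^{-C_0r}e^{3yn}
\leq(c\theta)^{-C_0ck}e^{2ck}.$$
As $\theta\leq1/2$, this is at most $\theta^{-c_1k}$ when $c$ is small enough.
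\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{expl}}]
We have $z\geq n/\dim G\geq1/4n$. Also $\psi\geq-C/n$; this follows from
(\ref{tau}) for classical groups and is trivial for exceptional ones. Hence
$\EE\,\psi_+\leq Cz$. Put $r=c_1k$.

\medskip
(i) Suppose that $r\geq2$. Then $\theta^r\leq(k/2n)2^{1-r}\leq Cz/\sqrt k$. So
(\ref{hold}) gives $\rho\leq Cz$, and it remains to estimate $\EE\,\psi_+^r$.
We use the level set method of Hal\'asz \cite{Ha}.

Let $S(u)=\{t\in\Gamma:\delta(t)\leq u\}$ and $u_0=(1-z)/2$. Then
$S(u_0)\neq\Gamma$, since $\EE\,\delta=2u_0$. Also $|S(u_0)|\leq Cz|\Gamma|$,
since $\psi\geq1/2$ on this set. Let $0<u\leq u_0$ and
$j=\lfloor\sqrt{u_0/u}\rfloor$. The function $\sqrt\delta$ is subadditive, so
the $j$-fold product set $S(u)^j$ lies in $S(u_0)$. Its stabiliser $H$ is
therefore a proper subgroup of $\Gamma$, of index at least $q'=\min\{q,Q\}$.
Kneser's theorem \cite[Ch.~4]{Na} states that $|S(u)^j|\geq j|S(u)|-(j-1)|H|$.
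Thus
$$|S(u)|/|\Gamma|\leq1/q'+Cz\sqrt{u/u_0}.$$
Since $\psi_+\leq e^{-\delta}$, the contribution of $S(u_0)$ to
$\EE\,\psi_+^r$ is at most
$$\int_0^\infty re^{-ru}\,\frac{|S(\min\{u,u_0\})|}{|\Gamma|}\,du
\leq\frac1{q'}+\frac{Cz}{\sqrt{ru_0}}.$$
Outside $S(u_0)$ we have $\psi_+^r\leq\psi_+e^{-ru_0/2}$, and this contributes
at most $Cz/\sqrt{ru_0}$. Letting $Q\to\infty$ gives the second inequality.

\medskip
(ii) Suppose that $r<2$. Then $k$ is bounded, so it suffices to prove that
$\rho\leq Cz$. This is trivial for bounded $n$. For large $n$ the hypothesis on
$V$ gives $2\leq\ell(V)\leq k$.

Consider a factor $V_i$, of level $\ell_i$. Theorem \ref{core} with $m=\ell_i$
shows that for large $n$ it has a weight with $\ell_i$ non-zero coordinates. So
$\dim V_i\geq\binom N{\ell_i}$. Let $E$ be the natural module. Then $V_i$ is a
composition factor of a product of exterior powers of $E$ and $E^*$ of total
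degree $\ell_i$. Hence $V$ is a composition factor of a tensor product $V'$ of
$\ell(V)$ Frobenius twists of $E$ and $E^*$, and $\dim V'\leq C\dim V$. By
H\"older's inequality and (\ref{tau}),
$$\rho\leq C\,m_s(V')/\dim V'\leq C\,\EE\,\ph_E^2\leq C\,\EE(\psi+C/n)\leq Cz.
\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{equi}}]
Here $|\Gamma|=q$. Let $1\neq t\in\Gamma$. Then $|1-t(\al)|\geq4/q$ for each of
the $(1-z)\dim G$ roots with $\al(s)\neq1$. So $\delta(t)\geq8(1-z)/q^2$, and
the same holds for every $t^{p^i}$. Applying (\ref{expo}) to each $V_i$ gives
$\ph_V(t)\leq\exp(-c(1-z)k/q^2)$. The result follows by Fourier inversion on
$A$, where $t=1$ contributes $1/q$.
\end{proof}

\begin{examp}\label{sharp}
(1) Let $p>0$, let $\g$ be irreducible, and let $s\in T$ have finite order.
Choose $f>0$ with $s^{p^f}=s$, and let $V$ be the tensor product of the
Frobenius twists of $\g$ by $1,p^f,\dots,p^{(r-1)f}$. Then $V$ is irreducible
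and $r\leq k(V)\leq Cr$. The element $s$ has the same eigenvalues on $V$ as on
$\g^{\otimes r}$. So Theorem \ref{main} is optimal up to the constants for each
such $s$.

(2) Let $p=0$, let $G=B_n$, and let $V$ be the spin module. Take $s$ with
$\ep_i(s)=a^{b_i}$, where $a$ is not a root of unity and the $b_i$ are distinct
positive integers. Then $m_s(V)$ is the largest number of subsets of
$\{b_1,\dots,b_n\}$ with equal sums. Theorem \ref{expl} bounds it by
$C2^nn^{-3/2}$, which is the theorem of \cite{SS}. By Chebyshev's inequality,
this order is attained for $b_i=i$.

(3) Let $G$ be large, and let $V$ be any restricted module of level
$\ell\leq n/8$. Take $t(\ep_1)=t(-\ep_2)=\sqrt{-1}$ and $t(\ep_j)=1$ for $j>2$.
Every weight of $V$ has at most $\ell$ non-zero coordinates, so
$\ph_V(t)\geq1-4\ell/n$. On the other hand, $\psi(t)\leq1-c/n$. So for each of
these modules the exponent in Theorem \ref{char} is optimal up to a constant
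factor.
\end{examp}

\section{An application to elements with a large eigenspace}

Theorem \ref{expl} restricts the modules on which a semisimple element can have
a large eigenspace. For instance, if $q\geq3$ and $m_s(V)\geq\dim V/2$, then
$(1-z)k(V)\leq C$. By Steinberg's restriction theorem \cite{St}, the same holds
for absolutely irreducible modules of finite groups of Lie type in the defining
characteristic. The next proposition deals with eigenspaces of small
codimension.

\begin{propo}\label{codim}
Let $s\in G$ be semisimple, and let $V$ be a non-trivial irreducible
$G$-module. Then
$$1-m_s(V)/\dim V\geq c\min\{1,(1-z)k(V)\}.$$
\end{propo}

\begin{proof}
On $\Gamma$ we have $0\leq\delta\leq2(1-z)$ and $\EE\,\delta=1-z$. By
(\ref{hold}) and convexity, $\rho\leq(1+e^{-2c_1k(1-z)})/2$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{nu}}]
Let $s\in T$ be non-central. The span of the roots with $\al(s)\neq1$ is
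non-zero and stable under every reflection. So there are at least $n$ such
roots, and $1-z\geq1/4n$. The lower bound for semisimple elements now follows
from Proposition \ref{codim} and Lemma \ref{size}.

Each eigenspace of an element $g\in G$ lies in an eigenspace of its semisimple
part, and in the fixed space of its unipotent part. So it remains to consider
unipotent elements $u\neq1$. It is well known that the closure of the class of
$u$ contains a root element. By semicontinuity, we may assume that $u$ is a
root element for a root $\al$. On a non-trivial irreducible $SL_2(F)$-module,
the fixed space of $u$ has at most half the dimension, since $u$ acts on each
Steinberg factor as a single Jordan block. Hence
$$\dim V-m_u(V)\geq\frac12\sum_{\langle\mu,\al^\vee\rangle\neq0}\dim V_\mu
\geq\frac12\big(\dim V-m_s(V)\big),$$
where $s$ is any non-central element in the image of $\al^\vee$. This proves
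the lower bound.

The upper bound is trivial unless $G$ is classical and $\ell(V)<n/2$. In that
case every weight of $V$ has at most $\ell(V)$ non-zero coordinates. So a
random weight satisfies $\PP(\mu_1\neq\mu_2)\leq2\ell(V)/N$. A non-central
element in the image of $\al_1^\vee$ acts trivially on all the weight spaces
with $\mu_1=\mu_2$. Thus $\nu(V)\leq2\ell(V)\dim V/n$.
\end{proof}

\medskip\noindent
{\bf Correction to the statement of Lemma \ref{sl2}.} The condition
$\langle\mu,\be_i^\vee\rangle\not\equiv0$ need not be the same for all weights
$\mu$ of $X$. The statement should define $J(X)$ as the set of $i$ such that
$\langle\mu,\be_i^\vee\rangle\not\equiv0$ for {\it some} weight $\mu$ of $X$.
This is the definition used in the proof of that lemma and in Proposition
\ref{fourier}.

\end{document}
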